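\documentclass[12pt]{article}
\usepackage{a4}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sym}[1]{#1^{(\mathrm{s})}}
\newcommand{\symc}[1]{\overline{#1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}
\title{Uniform Tur\'an density---a short proof of palette classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform Tur\'an density, introduced by Erd\H{o}s and S\'os, is determined by the palettes that a $3$-uniform hypergraph can be colored with.
Kr\'al', Ku\v{c}er\'ak, Lamaison and Tardos [arXiv:2505.17325] characterized, in terms of palette homomorphisms, when some hypergraph is colorable by all palettes from one finite list and by none from another.
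Their proof combines the regularity lemma, two random constructions and the lexicographic Ramsey theorem of Fishburn and Graham.

We give a short proof of the full characterization that uses only Ramsey's Theorem.
The separating hypergraph is explicit: its vertices are pairs of finite sets, its vertex orders are read from the first set, and its pair colors are intersection sizes of the second sets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Tur\'an problems ask how dense a large graph or hypergraph can be if it avoids a fixed substructure.
The Erd\H{o}s--Stone Theorem~\cite{ErdS46} gives the asymptotic answer for graphs, but no comparable result is available for hypergraphs.
Erd\H{o}s and S\'os~\cite{ErdS82} proposed a variant in which the host hypergraph has to be dense everywhere.
All hypergraphs in this paper are finite and $3$-uniform.
The \emph{uniform Tur\'an density} of a hypergraph $H$ is the supremum of all $d$ such that, for every $\varepsilon>0$, there are arbitrarily large $H$-free hypergraphs in which every set containing at least an $\varepsilon$-fraction of the vertices has edge density at least $d$.
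This density is $1/4$ for $K_4^{(3)-}$, as shown by Glebov, Kr\'al' and Volec~\cite{GleKV16} and by Reiher, R\"odl and Schacht~\cite{ReiRS18}.
Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW} and, independently, Buci\'c~\cite{Buc} recently proved that it is $1/2$ for $K_4^{(3)}$.

The lower bounds in these results come from palettes, which generalize a construction of R\"odl~\cite{Rod86}.
A \emph{palette} is a pair $\PP=(C,T)$, where $C$ is a finite non-empty set of \emph{colors} and $T\subseteq C^3$ is a set of \emph{feasible triples}.
Given a linear order $<$ on a set $V$ and a coloring $\chi$ of the pairs of elements of $V$ with colors from $C$, we say that a set $\{u,v,w\}$ with $u<v<w$ \emph{obeys} $\PP$ if
\[(\chi(uv),\chi(uw),\chi(vw))\in T.\]
A hypergraph is \emph{$\PP$-colorable} if the order and the coloring can be chosen so that all its edges obey $\PP$.
Lamaison~\cite{Lam24} proved that the uniform Tur\'an density of $H$ is the supremum of $|T|/|C|^3$ over the palettes $(C,T)$ that $H$ is not colorable with.
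The search for hypergraphs with a prescribed uniform Tur\'an density therefore leads to the following question.

\medskip
\emph{Given two finite lists of palettes, is some hypergraph colorable by every palette on the first list and by no palette on the second?}
\medskip

Kr\'al', Ku\v{c}er\'ak, Lamaison and Tardos~\cite{KraKLT} answered this question by a condition on homomorphisms between palettes, and used their answer to show that $4/81$ is a uniform Tur\'an density.
For a later application, see~\cite{LiLP}.
Their proof has two stages.
The first builds ordered hypergraphs from a random coloring, using the Chernoff bound, the Szemer\'edi Regularity Lemma and a Ramsey theorem for grids.
The second removes the dependence on the order by another random construction and a theorem of Fishburn and Graham~\cite{FisG93}.
King, Piga, Sales and Sch\"ulke~\cite{KinPSS} independently settled the case when the first list has a single palette; their argument rests on the partite construction of Ne\v{s}et\v{r}il and R\"odl.
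Lin, Sun, Wang and Zhou~\cite{LinSWZ} extended the classification to all uniformities using the hypergraph regularity method.

We give a new proof of the main result of~\cite{KraKLT}, stated below as Theorem~\ref{thm:multi} and Corollary~\ref{cor:multi}.
The only result that we use without proof is Ramsey's Theorem.
There are two simplifications.
First, we color a pair of sets by the size of their intersection instead of at random.
Ramsey's Theorem then does the work of the Regularity Lemma.
Second, we treat the unknown vertex order as part of the unknown coloring, so that both are made homogeneous at once.
Transitivity on three vertices then identifies the order, and the second stage is not needed.

Several ingredients have earlier sources.
From~\cite{KraKLT} we keep the easy implication and the plan of attaching a map between color sets to each pair of points of a grid and making these maps homogeneous.
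Representing a graph by intersections of sets goes back to Szpilrajn-Marczewski~\cite{Szp45}.
Representing vertices by tuples and applying Ramsey's Theorem to the relative position of two tuples is the method of types of Ne\v{s}et\v{r}il and R\"odl~\cite{NesR75,NesR78}.
Lemmas~\ref{lm:intersect} and~\ref{lm:canonical} are canonization statements in the sense of~\cite{BodPT13}.
Statements of this kind also follow from general structural Ramsey theory~\cite{AbrH78,Bod14,NesR77}, surveyed in~\cite{HubK25}, which our direct proofs avoid.
Finally, the argument that identifies the order is the ultrafilter proof~\cite{KirS72} of Arrow's Theorem~\cite{Arr50}, in the form due to Wilson~\cite{Wil72} that allows an inverse dictator.

The paper is organized as follows.
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:Ramsey} derives two lemmas from Ramsey's Theorem.
Section~\ref{sec:single} illustrates the method on a single palette and is not needed later.
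The classification is proved in Section~\ref{sec:multi}, and Section~\ref{sec:concl} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]$ for $\{1,\ldots,n\}$, $2^V$ for the set of all subsets of $V$, and $\binom{V}{k}$ for the set of its $k$-element subsets.

The following notions are those of~\cite{KraKLT}.
A \emph{homomorphism} from a palette $(C,T)$ to a palette $(C',T')$ is a map $C\to C'$ that sends each triple of $T$, entry by entry, to a triple of $T'$.
The \emph{inverse} $\inv(\PP)$ of $\PP=(C,T)$ has colors $C$ and feasible triples $(z,y,x)$ for $(x,y,z)\in T$.
Reversing the vertex order shows that $\PP$ and $\inv(\PP)$ color the same hypergraphs.
In a \emph{product} of palettes, a color is a tuple with one color from each factor, and a triple is feasible if it is feasible in each coordinate.
The \emph{symmetrization} $\sym{\PP}=(\sym{C},\sym{T})$ has the colors $x\in C$ together with a new \emph{clone} $\symc{x}$ of each of them, and $\sym{T}$ consists of the triples
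\begin{equation}
\label{eq:sym}
(x,y,z),\ (\symc{x},z,y),\ (y,x,\symc{z}),\ (\symc{y},\symc{z},x),\ (z,\symc{x},\symc{y}),\ (\symc{z},\symc{y},\symc{x})
\end{equation}
for all $(x,y,z)\in T$.

Clones let us record an order and a coloring in one function.
For a linear order $<$ on $V$ and $\chi:\binom{V}{2}\to C$, the \emph{signed color} $\vec\chi(u,v)\in\sym{C}$ of an ordered pair of distinct vertices is $\chi(uv)$ if $u<v$, and $\symc{\chi(uv)}$ if $v<u$.

Now fix palettes $\PP_s=(C_s,T_s)$ for $s\in[r]$, where $r\ge1$.
For $q\in[r]$, set
\[\QQ_q=\PP_q\times\prod_{s\in[r]\setminus\{q\}}\sym{\PP_s},\]
with the factors listed in the order of their indices.
A \emph{frame} $G$ consists of a finite vertex set $V$, linear orders $<_1,\ldots,<_r$ on $V$, and a coloring
\[\chi=(\chi_1,\ldots,\chi_r):\binom{V}{2}\to C_1\times\cdots\times C_r.\]
The hypergraph $H(G)$ has vertex set $V$, and its edges are the $3$-element sets that obey $\PP_s$ with respect to $<_s$ and $\chi_s$ for every $s\in[r]$.
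So a hypergraph is colorable by each of $\PP_1,\ldots,\PP_r$ if and only if it is a subhypergraph of $H(G)$ for some frame $G$.

The \emph{type} of an ordered pair of distinct vertices of a frame is
\[t(u,v)=(\vec\chi_1(u,v),\ldots,\vec\chi_r(u,v)),\]
where $\vec\chi_s$ is taken with respect to $<_s$.
We also write this type as $(S,x)$, where $S=\{s:u<_s v\}$ and $x=\chi(uv)$.
The colors of $\QQ_q$ are exactly the types $(S,x)$ with $q\in S$.
Its feasible triples have an equally direct description.

\begin{proposition}
\label{prop:types}
The feasible triples of $\QQ_q$ are exactly the triples
\[(t(u,v),t(u,w),t(v,w))\]
arising from frames $G$ on $\{u,v,w\}$ such that $u<_q v<_q w$ and $\{u,v,w\}$ is an edge of $H(G)$.
\end{proposition}

\begin{proof}
The coordinates can be considered separately.
In coordinate $q$, the claim is the definition of obeying $\PP_q$.
For $s\ne q$, let $x$, $y$ and $z$ be the $\chi_s$-colors of the first two, the outer two and the last two vertices in the order $<_s$.
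The set $\{u,v,w\}$ obeys $\PP_s$ if and only if $(x,y,z)\in T_s$.
As $<_s$ runs through the orders $uvw$, $vuw$, $uwv$, $vwu$, $wuv$ and $wvu$, the triple $(\vec\chi_s(u,v),\vec\chi_s(u,w),\vec\chi_s(v,w))$ runs through the list~\eqref{eq:sym}.
\end{proof}

\section{Ramsey type results}
\label{sec:Ramsey}

We use Ramsey's Theorem in its usual finite form.

\begin{theorem}[Ramsey~\cite{Ram30}]
\label{thm:Ramsey}
For all $k,m,\ell\in\NN$, there is $N\in\NN$ such that every coloring of $\binom{[N]}{k}$ with $\ell$ colors is constant on $\binom{M}{k}$ for some $m$-element set $M\subseteq[N]$.
\end{theorem}

The \emph{pattern} of an ordered pair $(X,Y)$ of finite sets of integers is the word obtained by reading $X\cup Y$ in increasing order and writing $\mathsf{L}$ for an element only in $X$, $\mathsf{R}$ for an element only in $Y$, and $\mathsf{B}$ for an element in both.
For example, $(\{1,3,4\},\{3,7\})$ has the pattern $\mathsf{LBLR}$.
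The next lemma is a standard reformulation of Theorem~\ref{thm:Ramsey}.

\begin{lemma}
\label{lm:pattern}
For all $m,\ell\in\NN$, there is $N\in\NN$ with the following property.
For every function $F$ on $2^{[N]}\times2^{[N]}$ with at most $\ell$ values, there is an $m$-element set $M\subseteq[N]$ such that, for $X,Y\subseteq M$, the value $F(X,Y)$ depends only on the pattern of $(X,Y)$.
\end{lemma}

\begin{proof}
A pair $(X,Y)$ is determined by its union and its pattern.
Color each $k$-element set $Z\subseteq[N]$ with the list of the $3^k$ values $F(X,Y)$ with $X\cup Y=Z$, indexed by patterns.
If $N$ is large enough, we can apply Theorem~\ref{thm:Ramsey} for $k=1,\ldots,m$ in turn, each time inside the set found before, and end with a set $M$ of size $m$.
\end{proof}

An \emph{$\ell$-labeling} of a set $V$ is a function from the ordered pairs of distinct elements of $V$ to a set $D$ with $|D|\le\ell$.
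The following lemma takes the place of both the random coloring and the Regularity Lemma.

\begin{lemma}
\label{lm:intersect}
Let $I$ be a finite set with $|I|\ge2$, let $c,\ell\in\NN$, and let $C=\{0,\ldots,c-1\}$.
For a sufficiently large $N$, set $V=I\times2^{[N]}$ and define $\chi:\binom{V}{2}\to C$ by
\[\chi\bigl(\{(i,X),(j,Y)\}\bigr)=|X\cap Y|\bmod c.\]
Then for every $\ell$-labeling $\varphi$ of $V$ with values in $D$, there are maps $f_{ij}:C\to D$, one for each ordered pair of distinct $i,j\in I$, with the following property.
For every $\xi:\binom{I}{2}\to C$, there are vertices $v_i=(i,X_i)$, $i\in I$, such that
\[\chi(v_iv_j)=\xi(ij)\quad\mbox{and}\quad\varphi(v_i,v_j)=f_{ij}(\xi(ij))\]
for all distinct $i,j\in I$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:pattern} with $m=2c\binom{|I|}{2}$ to the function
\[F(X,Y)=\bigl(\varphi((i,X),(j,Y))\bigr)_{i\ne j},\]
which has at most $\ell^{|I|^2}$ values.
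Split the resulting set $M$ into blocks of $2c$ consecutive elements, one block $M_{ij}=M_{ji}$ for each pair $ij\in\binom{I}{2}$.
For each such pair and each $x\in C$, fix two $c$-element subsets $X_{i,j}^x$ and $X_{j,i}^x$ of $M_{ij}$ with exactly $x$ common elements.
Given $\xi$, set
\[X_i=\bigcup_{j\ne i}X_{i,j}^{\xi(ij)}\quad\mbox{and}\quad v_i=(i,X_i).\]
The sets $X_i$ and $X_j$ can meet only inside $M_{ij}$, so $\chi(v_iv_j)=\xi(ij)$.

We read the pattern of $(X_i,X_j)$ block by block.
The block $M_{ij}$ contributes the pattern of $(X_{i,j}^{\xi(ij)},X_{j,i}^{\xi(ij)})$.
Whatever $\xi$ is, a block $M_{ik}$ with $k\ne j$ contributes $c$ letters $\mathsf{L}$, a block $M_{jk}$ with $k\ne i$ contributes $c$ letters $\mathsf{R}$, and the other blocks contribute nothing.
Hence the pattern depends only on $i$, $j$ and $\xi(ij)$.
By the choice of $M$, so does $\varphi(v_i,v_j)$, and this defines $f_{ij}$.
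\end{proof}

\section{Single palette}
\label{sec:single}

We first treat the case $r=1$, where the theorem is an almost immediate consequence of Lemma~\ref{lm:intersect}.

\begin{theorem}[\cite{KinPSS,KraKLT}]
\label{thm:single}
For palettes $\PP$ and $\PP_0$, some $\PP$-colorable hypergraph is not $\PP_0$-colorable if and only if $\PP$ has a homomorphism to neither $\PP_0$ nor $\inv(\PP_0)$.
\end{theorem}

\begin{proof}
Let $\PP=(C,T)$ and $\PP_0=(C_0,T_0)$.
A homomorphism to $\PP_0$ or to $\inv(\PP_0)$ turns a $\PP$-coloring into a $\PP_0$-coloring, with the order reversed in the latter case.

Conversely, suppose that every $\PP$-colorable hypergraph is $\PP_0$-colorable.
Assume that $C=\{0,\ldots,c-1\}$ and set $\ell=2|C_0|$.
Choose $R$ so that every coloring of $\binom{[R]}{2}$ with $\ell^c$ colors has a monochromatic triangle, and take $V$ and $\chi$ from Lemma~\ref{lm:intersect} with $I=[R]$.
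Order $V$ by the first coordinate, breaking ties arbitrarily.
The $3$-element sets that obey $\PP$ form a $\PP$-colorable hypergraph.
Let an order $\prec$ and a coloring $\chi_0$ witness that it is $\PP_0$-colorable.

Lemma~\ref{lm:intersect} applied to $\varphi=\vec\chi_0$ gives maps $f_{ij}:C\to\sym{C_0}$, and there are $i<j<k$ such that $f_{ij}$, $f_{ik}$ and $f_{jk}$ are the same map $f$.
Thus, for all $x,y,z\in C$, there are vertices $u<v<w$ whose pairs $(u,v)$, $(u,w)$ and $(v,w)$ have colors $x,y,z$ and labels $f(x),f(y),f(z)$.

Suppose that $f(x)\in C_0$ for some $x$.
Taking $z=x$ gives $u\prec v\prec w$, so $f(y)\in C_0$ for every $y$.
Hence $u\prec v\prec w$ for all choices of $x,y,z$.
The three vertices form an edge when $(x,y,z)\in T$, so $f$ is a homomorphism to $\PP_0$.
Otherwise, all values of $f$ are clones and we always have $w\prec v\prec u$.
Replacing each clone with its original color then turns $f$ into a homomorphism to $\inv(\PP_0)$.
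\end{proof}

\section{Multiple palettes}
\label{sec:multi}

We keep the palettes $\PP_1,\ldots,\PP_r$ and the notation of Section~\ref{sec:prelim}.
A \emph{copy} of one frame in another is an injective map between their vertex sets that preserves the coloring and all $r$ orders.
Copies preserve types and edges.
We first construct a frame in which any labeling is a function of the type on suitable copies of all three-vertex frames.

\begin{lemma}
\label{lm:canonical}
For every $\ell\in\NN$, there is a frame $G$ with the following property.
For every $\ell$-labeling $\varphi$ of its vertex set, there is a function $f$ on the set of types such that every three-vertex frame has a copy in $G$ in which
\[\varphi(u,v)=f(t(u,v))\]
for all six ordered pairs $(u,v)$.
\end{lemma}

\begin{proof}
Identify $C=C_1\times\cdots\times C_r$ with $\{0,\ldots,c-1\}$.
Let $R$ be the integer given by Lemma~\ref{lm:pattern} for $m=3r$ and $\ell^c$ values, and set $I=\binom{[R]}{r}$.
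We write $A(s)$ for the $s$-th smallest element of $A\in I$.
The vertex set $V=I\times2^{[N]}$ and the coloring $\chi$ of $G$ are those of Lemma~\ref{lm:intersect}.
The order $<_s$ sorts the vertices $(A,X)$ by $A(s)$, with ties broken arbitrarily.

Given $\varphi$, take the maps $f_{AB}$ from Lemma~\ref{lm:intersect}.
Apply Lemma~\ref{lm:pattern} to the function $(A,B)\mapsto f_{AB}$, extended arbitrarily to all pairs of subsets of $[R]$.
Split the resulting $3r$-element set into consecutive triples $J_1<\cdots<J_r$.
If $A,B\in I$ are disjoint and each has one element in every $J_s$, then the pattern of $(A,B)$ is determined by $S=\{s:A(s)<B(s)\}$.
We can therefore define $f$ so that $f(S,x)=f_{AB}(x)$ for all such $A$ and $B$ and all $x\in C$.

Consider any frame on $\{1,2,3\}$.
For each $s$, distribute the elements of $J_s$ among sets $A_1$, $A_2$ and $A_3$, one to each, so that $A_i(s)<A_j(s)$ exactly when $i<_s j$.
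Choose $\xi:\binom{I}{2}\to C$ such that $\xi(A_iA_j)$ is the color of $ij$ in the given frame.
The vertices $v_{A_1}$, $v_{A_2}$ and $v_{A_3}$ provided by Lemma~\ref{lm:intersect} form the required copy.
\end{proof}

When the labeling comes from a $\PP_0$-coloring of $H(G)$, the function $f$ contains the homomorphism that we seek.

\begin{lemma}
\label{lm:hom}
Let $G$ be the frame from Lemma~\ref{lm:canonical}, and let $\PP_0=(C_0,T_0)$ be a palette with $2|C_0|\le\ell$.
If $H(G)$ is $\PP_0$-colorable, then for some $q\in[r]$ there is a homomorphism from $\QQ_q$ to $\PP_0$ or to $\inv(\PP_0)$.
\end{lemma}

\begin{proof}
Let an order $\prec$ and a coloring $\chi_0$ witness that $H(G)$ is $\PP_0$-colorable, and apply Lemma~\ref{lm:canonical} to $\varphi=\vec\chi_0$.
We call the copies given by the lemma \emph{canonical}, and we call a type \emph{forward} if $f$ maps it to $C_0$.
In a canonical copy, $u\prec v$ holds if and only if $t(u,v)$ is forward, and in that case $\chi_0(uv)=f(t(u,v))$.
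We make two observations.
\begin{enumerate}
\item[(a)] Exactly one of the types $(S,x)$ and $([r]\setminus S,x)$ is forward.
\item[(b)] If $(S,x)$ and $(S',z)$ are forward and $S\cap S'\subseteq U\subseteq S\cup S'$, then $(U,y)$ is forward for every color $y$.
\end{enumerate}
For (a), note that the two types are $t(u,v)$ and $t(v,u)$ in some canonical copy.
For (b), there is a frame on $\{u,v,w\}$ with
\[t(u,v)=(S,x),\quad t(v,w)=(S',z)\quad\mbox{and}\quad t(u,w)=(U,y).\]
Indeed, transitivity of $<_s$ requires only that $s\in U$ when $s$ lies in both $S$ and $S'$, and that $s\notin U$ when $s$ lies in neither.
In the canonical copy of this frame we have $u\prec v\prec w$, so $(U,y)$ is forward.

By (b) with $S=S'=U$ and $z=x$, whether $(S,x)$ is forward does not depend on $x$.
Let $\WW$ be the family of the sets $S$ for which it is.
Reversing $\prec$ and replacing $\PP_0$ with $\inv(\PP_0)$ exchanges forward and non-forward types.
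We may thus assume that $[r]\in\WW$, and so $\emptyset\notin\WW$ by (a).
Since $\WW$ is closed under intersections by (b), it cannot contain all the sets $[r]\setminus\{q\}$, $q\in[r]$.
Hence $\{q\}\in\WW$ for some $q$ by (a).
Now (b) with $S=\{q\}$ and $S'=[r]$ shows that $\WW$ contains every set containing $q$.
In other words, every color of $\QQ_q$ is forward, and $f$ maps these colors to $C_0$.

Consider a feasible triple of $\QQ_q$.
By Proposition~\ref{prop:types}, it is equal to $(t(u,v),t(u,w),t(v,w))$ for a canonical copy $\{u,v,w\}$ that is an edge of $H(G)$.
The three types are forward, so $u\prec v\prec w$ and $f$ maps the triple to $(\chi_0(uv),\chi_0(uw),\chi_0(vw))$, which belongs to $T_0$.
Therefore $f$ restricts to a homomorphism from $\QQ_q$ to $\PP_0$.
\end{proof}

We can now prove the classification theorem.

\begin{theorem}[{\cite[Theorem 16]{KraKLT}}]
\label{thm:multi}
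For palettes $\PP_1,\ldots,\PP_r$ and $\PP_0$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some hypergraph is $\PP_s$-colorable for every $s\in[r]$ and is not $\PP_0$-colorable.
\item[(ii)] For every $q\in[r]$, the palette $\PP_q\times\prod_{s\in[r]\setminus\{q\}}\sym{\PP_s}$ has a homomorphism to neither $\PP_0$ nor $\inv(\PP_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (ii) holds, and let $G$ be the frame from Lemma~\ref{lm:canonical} with $\ell$ equal to twice the number of colors of $\PP_0$.
The hypergraph $H(G)$ is $\PP_s$-colorable for every $s\in[r]$, and it is not $\PP_0$-colorable by Lemma~\ref{lm:hom}.

Suppose that (ii) fails, and let $h$ be a homomorphism from $\QQ_q$ to $\PP_0$ or to $\inv(\PP_0)$.
Any hypergraph colorable by each of $\PP_1,\ldots,\PP_r$ is contained in $H(G)$ for some frame $G$.
Order its vertices by $<_q$, and give each pair $u<_q v$ the color $h(t(u,v))$.
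By Proposition~\ref{prop:types}, all edges obey $\PP_0$ or all edges obey $\inv(\PP_0)$.
In both cases the hypergraph is $\PP_0$-colorable, so (i) fails.
\end{proof}

The same construction handles several forbidden palettes at once.

\begin{corollary}[{\cite[Corollary 17]{KraKLT}}]
\label{cor:multi}
Some hypergraph is colorable by each of the palettes $\PP_1,\ldots,\PP_r$ and by none of the palettes $\PP'_1,\ldots,\PP'_{r'}$ if and only if, for all $q\in[r]$ and $q'\in[r']$, the palette $\QQ_q$ has a homomorphism to neither $\PP'_{q'}$ nor $\inv(\PP'_{q'})$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:multi}.
If it holds, apply Lemma~\ref{lm:canonical} with $\ell$ equal to twice the largest number of colors of a palette $\PP'_{q'}$.
By Lemma~\ref{lm:hom}, the hypergraph $H(G)$ is as required.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The separating hypergraph has a short description.
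Its vertices are the pairs $(A,X)$ with $A\in\binom{[R]}{r}$ and $X\subseteq[N]$.
The $s$-th order compares the $s$-th smallest elements of the sets $A$, and two vertices $(A,X)$ and $(B,Y)$ are joined by the color $|X\cap Y|$ modulo $|C_1|\cdots|C_r|$.
The edges are the triples that obey all of $\PP_1,\ldots,\PP_r$.
The forbidden palettes enter only through their numbers of colors, which determine how large $R$ and $N$ must be.

The proof also explains the shape of the condition in Theorem~\ref{thm:multi}.
The $r$ given orders act as voters, and the order of a $\PP_0$-coloring aggregates them.
On canonical copies it has to follow a single voter $q$ or the reverse of that voter.
This accounts for the one factor of $\QQ_q$ that is not symmetrized, and for the alternative between $\PP_0$ and $\inv(\PP_0)$.

We claim no improvement in the size of the separating hypergraph, since $N$ comes from iterated hypergraph Ramsey numbers.
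Lemma~\ref{lm:intersect} concerns colorings of pairs, and we have not treated the extension to higher uniformities obtained in~\cite{LinSWZ}.

\end{document}
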